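\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\av{\operatorname{av}}
\def\spr{\operatorname{sp}}
\def\dist{\operatorname{dist}}
\def\AC{{\rm AC}}
\def\Step{{\rm Step}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\X{{\mathcal X}}
\def\Event{{\mathcal E}}

\title{Sharp bounds on level sets of almost null vectors of random regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eps>0$ and let $M$ be the adjacency matrix of a uniform random $d$-regular digraph on $n$ vertices, where $C(\eps)\le d\le n/2$. Delete $k\le n/\ln^3d$ rows of $M-z$, where $|z|\le\sqrt d\ln d$. We prove that with high probability, for all shifts and all choices of rows at once, every almost null vector of the remaining matrix either is close to a $(1+\eps)k/d$-sparse vector, or has no level set with more than $(1+\eps)k+1$ elements, even at a polynomially small scale. Both constants are asymptotically optimal. The structural theorem of Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef gives at best $Cn\ln^2d/\ln n$ for the size of level sets, and requires $d\le\exp(c\sqrt{\ln n})$. For $k=0$ we obtain that any two coordinates of any non-constant unit eigenvector differ by at least $n^{-C}$.
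\end{abstract}

\noindent{\small {\bf AMS Classification:} 60B20, 15B52, 05C80.}

\tableofcontents

\section{Introduction}

Let $M$ be uniformly distributed on the set of $n\times n$ matrices with entries in $\{0,1\}$ whose row and column sums all equal $d$. Thus $M$ is the adjacency matrix of a random $d$-regular digraph, with loops allowed. For $K\subset[n]$ and $z\in\C$, let $(M-z)^K$ consist of the rows of $M-z\,{\rm Id}$ indexed by $K$. This paper determines how many coordinates of an almost null vector of $(M-z)^K$ can be almost equal. We write $x^*$ for the non-increasing rearrangement of $(|x_i|)_i$, and $x_S$ for the vector that agrees with $x$ on $S$ and vanishes elsewhere.

Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} studied this question on their way to the circular law for sparse regular digraphs. They assumed $C\le d\le\exp(c\sqrt{\ln n})$, and fixed $|z|\le\sqrt d\ln d$ and $K$ with $|K^c|\le n/d^3$. They showed that with probability at least $1-1/n$ every almost null vector $x$ is either ``very steep'' or ``gradual with many levels.'' In the second case a disc of radius $\rho x^*_{\lfloor c'n\rfloor}$ contains at most
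\begin{equation}\label{old}
 Cn\ln^2d/\ln(1/\rho)
\end{equation}
coordinates of $x$, for $\rho$ in a range contained in $[n^{-c},e^{-C\ln^2d}]$. In particular, level sets of non-constant eigenvectors have at most $Cn\ln^2d/\ln n$ elements.

Since then, Huang \cite{Huang} and M\'esz\'aros \cite{Mes} have proved that $M$ is invertible with high probability for fixed $d\ge3$, and He and Huang \cite{HH} have proved the oriented Kesten--McKay law for fixed $d\ge2$. One step in \cite{HH} excludes almost null vectors with a level set of proportional size. For dense regular digraphs, the arithmetic structure of kernel vectors was studied by Jain, Sah and Sawhney \cite{JSS}. For matrices with independent entries, Rudelson and Vershynin \cite{RV} proved no-gaps delocalization, and Luh and O'Rourke \cite{LO} proved small ball estimates for linear combinations of the coordinates of eigenvectors.

If $k$ rows are deleted, the kernel has dimension at least $k$, so it contains vectors with $k$ equal coordinates. It may also contain vectors supported on about $k/d$ coordinates. Our main result says that, asymptotically, these are the only obstructions.

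\begin{theor}[Structural theorem]\label{main}
For every $\eps\in(0,1)$ there is $C>0$ such that for $C\le d\le n/2$ the following holds with probability at least $1-n^{-10}$. For every integer $0\le k\le n/\ln^3d$, all $K,S\subset[n]$ with
$$|K^c|\le k\quad\mbox{and}\quad|S|>(1+\eps)k+1,$$
all $|z|\le\sqrt d\ln d$, all $\lambda\in\C$ and all $x\in\C^n$,
\begin{equation}\label{mainineq}
\Big(\sum_{i>(1+\eps)k/d}(x_i^*)^2\Big)^{1/2}\le\Big(\frac{dn}{k+1}\Big)^{C}\Big(\|(M-z)^Kx\|_2+\|(x-\lambda\one)_S\|_2\Big).
\end{equation}
For $\lambda=0$ it suffices that $|S|>(1+\eps)k$.
\end{theor}

Neither factor $1+\eps$ can be replaced by $1-\eps$ when $k$ and $d$ are large. If $|S|\le(1-\eps)k$, the null vectors vanishing on $S$ form a space of dimension at least $\eps k$, and one of them has at least $\eps k$ non-zero coordinates. Also, any vector supported on $\lfloor k/(d+1)\rfloor$ coordinates is a null vector of $(M-z)^K$ for a suitable $K$.

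The next statement is in the normalization of \cite{LLTTY}.

\begin{cor}[Level sets]\label{levels}
On the event of Theorem~\ref{main} the following holds with $c=c(\eps)>0$. Let $|K^c|\le n/\ln^3d$, $|z|\le\sqrt d\ln d$ and $\rho>0$. If $a:=x^*_{\lceil n/d\rceil}>0$ and $\|(M-z)^Kx\|_2\le\rho a\sqrt n$, then for all $\lambda\in\C$,
$$|\{i:|x_i-\lambda|\le\rho a\}|\le\max\big((1+\eps)|K^c|+1,\ d^2\rho^cn\big).$$
\end{cor}

By their decay estimates, the gradual vectors in the general version of the theorem of \cite{LLTTY} satisfy $\|(M-z)^Kx\|_2\le d^4a$. So the corollary applies to them, and it replaces \eqref{old} by $\max((1+\eps)|K^c|+1,\rho^{c/2}n)$. For eigenvectors we get the following.

\begin{cor}[Separation of coordinates]\label{eig}
There is an absolute constant $C$ such that for $C\le d\le n-C$, with probability at least $1-2n^{-10}$, every unit eigenvector $x$ of $M$ not parallel to $\one$ satisfies
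$$\min_i|x_i|\ge n^{-C}\quad\mbox{and}\quad\min_{i\ne j}|x_i-x_j|\ge n^{-C}.$$
\end{cor}

A polynomial loss is necessary, since every unit vector has two coordinates at distance $O(1/n)$. We do not determine the best exponent. As in \cite{LLTTY}, the degree must exceed a large constant, so small degrees such as $d=3$ are not covered.

We now describe the three main ingredients of the proof.

\medskip\noindent{\bf A determinant weight.}
In a regular digraph the last row is determined by the others, so exposing rows one at a time gives no anti-concentration at the end. Instead, we prescribe a few coordinates of $x$ and integrate a Gaussian function of $(M-z)^Kx$ over the remaining ones. As in the Kac--Rice formula, we multiply by a determinant. The result is at most one, and it is not too small if an almost null vector exists. The determinant is a sum of terms each involving only $2n$ of the $dn$ edges. Hence switchings of the other edges still produce cancellation in the Fourier transform. The use of many disjoint switchings follows Cook \cite{Cook}.

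\medskip\noindent{\bf Complexity of a vector.}
The cancellation is exponential in $n$, whereas the frequencies fill a volume as large as $n^{Cn}$. We bridge this gap by grading the coordinates of $x$ according to the number of approximate additive relations they satisfy. Controlling small ball probabilities by such relations goes back to Hal\'asz \cite{Hal}. Counting vectors by predicting a coordinate from such relations is an idea of Ferber, Jain, Luh and Samotij \cite{FJLS}. The grading plays the role that the $\ell$-decomposition has in \cite{LLTTY}.

\medskip\noindent{\bf Frozen edges.}
There is no cancellation at almost constant frequencies, and these are handled by expansion. Expansion can fail with polynomially small probability, which is too large for our error terms. We therefore certify it using $99\%$ of the edges in each row, and switch only the rest.

\section{Preliminaries}\label{s:prel}

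Fix $\eps\in(0,1)$ and put $\theta=\eps/100$. We also fix an exponent $A\ge100$, which will be chosen in Subsection~\ref{ss:end} as a function of $\eps$. The constants $C,c>0$ may depend on $\eps$ and $A$ and may change from line to line. The degree $d$ is large in terms of $\eps$ and $A$. The notation $o(\cdot)$ refers to $d\to\infty$, uniformly in $n\ge2d$ and in the other parameters. For $0\le k\le n/\ln^3d$ put
$$N=\frac{dn}{k+1},\qquad\alpha=\frac1{\ln^2d},\qquad\Gamma=\sqrt d\ln d.$$
Then $d\le N\le n^2$, $k+1=o(\alpha n)$, $N^{C(k+1)}=e^{o(n)}$ and $d^{C\alpha n}=e^{o(n)}$. Moreover, $[n]$ has $e^{o(n)}$ subsets of size at most $C\alpha n$. We always assume $|z|\le\Gamma$, so $M-z$ has norm at most $2d$ on $\ell_1$ and on $\ell_2$.

Vectors in $\C^K$ are extended by zeros to $\C^n$. We put $\av(x)=\|x\|_1/n$, and $\dist$ refers to this norm. For $\xi,u\in\C$ let $\xi\cdot u=\Re(\bar\xi u)$. For vectors, $\xi\cdot x=(\xi\cdot x_j)_j$ and $\langle y,x\rangle=\sum_jy_j\cdot x_j$. Further, $e(t)=\exp(2\pi it)$, and $\|t\|_{\mathbb T}$ is the distance from $t$ to the integers. The probability density $g_\sigma(u)=\sigma^{-2}e^{-\pi|u|^2/\sigma^2}$ on $\C$ has Fourier transform $e^{-\pi\sigma^2|\xi|^2}$.

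\subsection{Arrays}

An {\it array} is a map $\zeta:[n]\times[d]\to[n]$. The pairs $(i,l)$ are its {\it slots}, and $\zeta_l=\zeta(\cdot,l)$ is its $l$-th {\it layer}. Layers with $l\le d/100$ are {\it active}, and the others are {\it frozen}. The array is {\it balanced} if it takes each value $d$ times, and {\it simple} if each row $\zeta(i,\cdot)$ is injective. Its matrix is $M_{ij}=|\{l:\zeta(i,l)=j\}|$.

Let $\Prob$ be the uniform measure on simple balanced arrays. Then $M$ has the required law, and given $M$ the rows are ordered uniformly and independently. Let $\Prob'$ be the uniform measure on all balanced arrays. By McKay's formula \cite{McKay},
\begin{equation}\label{mckay}
\Prob'(\zeta\mbox{ is simple})=\exp\big(-(d-1)^2/2+O(d^3/n)\big)\ge e^{-n}\quad\mbox{if }d\le n^{1/4}.
\end{equation}
For every $d$,
\begin{equation}\label{bal}
\mbox{a fraction at least $(n+1)^{-n}$ of the simple arrays is balanced.}
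\end{equation}
Indeed, suppose that two prescribed column sums differ by at least two. Moving one unit from the larger to the smaller does not decrease the number of $0/1$ matrices, as one sees by fixing the sum of the two columns. So the constant vector is the most frequent of the at most $(n+1)^n$ vectors of column sums.

\subsection{Cutoff functions}

If $\psi(y)=\int e(-\langle y,b\rangle)\,\kappa(db)$ for a finite signed measure $\kappa$, let $\|\psi\|_{\mathcal F}$ be the total variation of $\kappa$. This norm is submultiplicative. We use the construction of de la Vall\'ee Poussin.

\begin{lemma}\label{cutoff}
Let $O\subset\R^p$ be a symmetric convex body and $t\ge1$. There is a function $0\le\chi\le1$, equal to $1$ on $O$ and to $0$ outside $(2t+1)O$, with $\|\chi\|_{\mathcal F}\le(1+1/t)^{p/2}$. If $\kappa$ is the corresponding measure and $H$ is a subspace, then the orthogonal projection of $|\kappa|$ to $H$ has density at most $(1+1/t)^{p/2}v$. Here $v$ is the largest volume of a section of $(t+1)O$ parallel to $H$.
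\end{lemma}

\begin{proof}
Put $O_1=tO$, $O_2=(t+1)O$ and $\chi=|O_1|^{-1}1_{O_1}*1_{O_2}$. Then $\kappa$ has density $|O_1|^{-1}\widehat{1}_{O_1}\widehat{1}_{O_2}$. By Plancherel's identity in $\R^p$ and in $H^\perp$, we have $\int|\widehat1_{O_i}|^2=|O_i|$ and, for every $b$,
$$\int_{b+H^\perp}|\widehat1_{O_i}|^2\le\int_{H^\perp}|O_i\cap(u+H)|^2\,du\le v|O_i|.$$
Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Expansion of $d$-regular digraphs}

For a set $J$ of columns, let $\partial J$ be the set of rows with a non-zero entry in $J$, and let $\partial^+J=\partial J\cup J$. We use the following result of \cite{LLTTY17}, in the form of \cite[Theorem~3.1]{LLTTY}.

\begin{theor}\label{expansion}
There is an absolute $c_0\in(0,1)$ such that for $d$ large in terms of $\theta$ and $1\le s\le c_0\theta n/d$, with probability at least
$$1-\exp\Big(-\frac{\theta^2ds}8\ln\frac{ec_0\theta n}{sd}\Big),$$
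every set $J$ of $s$ columns satisfies $|\partial J|\ge(1-\theta)ds$.
\end{theor}

Put $s_0=\lfloor c_0\theta n/(2d)\rfloor$ if this number is at least $2$, and $s_0=0$ otherwise. Put $s_1=\lfloor s_0/2\rfloor+1$. Let $\G_0$ be the event that $|\partial J|\ge(1-\theta)d|J|$ whenever $|J|\le2s_0$, both for $M$ and for $M^T$. Theorem~\ref{expansion} gives $\Prob(\G_0)\ge1-n^{-20}$.

A row is {\it private} for $J$ if it has exactly one non-zero entry in $J$. If $|\partial J|\ge(1-\theta)d|J|$, then $J$ has at least $(1-2\theta)d|J|$ private rows.

\begin{lemma}\label{private}
With probability at least $1-e^{-cn}$, every set of $2s_1$ columns has at least $cn$ private rows.
\end{lemma}

\begin{proof}
If $s_0\ge2$, apply Theorem~\ref{expansion} with $s=2s_1$. Otherwise $s_1=1$ and $d\ge cn$. Let $a_t$ be the number of matrices in which columns $1$ and $2$ have $t$ common rows. In such a matrix choose a row $i$ starting with $(1,1)$ and a row $i'$ starting with $(0,0)$. This can be done in $t(n-2d+t)\ge t^2$ ways. Choose one of the $m\geq 2$ columns $j$ with $M_{ij}=0$ and $M_{i'j}=1$, switch on $\{i,i'\}\times\{2,j\}$, and give the switching weight $1/m$.

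The Hamming distance $2m$ between the two rows is preserved. Hence each resulting matrix receives total weight at most $(d-t+1)^2$, and $t^2a_t\le(d-t+1)^2a_{t-1}$. It follows that the two columns have more than $0.9d$ common rows with probability at most $e^{-cd}$. Take a union bound over pairs of columns.
\end{proof}

We say that a set $J$ of columns {\it $\gamma$-expands into} a set $K$ of rows if $|\partial I\cap K|\ge\gamma d|I|$ for all $I\subset J$ with $|I|\le s_0$. When $\gamma$ is omitted, it equals $0.9$.

\begin{lemma}\label{prune}
Let $M\in\G_0$ and $|K^c|\le\alpha n$. There is a set $T$ with $|T|\le40|K^c|/d$ such that $K'=K\setminus\partial^+T$ satisfies $|K'^c|\le40|K^c|$, and $T^c$ $0.95$-expands into $K'$. Moreover, $(M-z)^{K'}x_{T^c}=(M-z)^{K'}x$ for all $x$.
\end{lemma}

\begin{proof}
Take a largest $T$ with $|T|\le2s_0$ and $|\partial^+T\cap K|\le0.96d|T|$. Then $0.99d|T|\le0.96d|T|+|K^c|$. This gives both size bounds, and also $|T|\le s_0$. Let $I\subset T^c$ with $1\le|I|\le s_0$. By maximality $|\partial^+I\cap K'|>0.96d|I|$, so $|\partial I\cap K'|\ge0.95d|I|$. The last assertion follows from the definition of $\partial^+T$.
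\end{proof}

\section{Almost constant and steep vectors}

Let $\AC(s)$ be the set of vectors all but at most $s$ of whose coordinates are equal. Let $\Step$ be the set of vectors $u$ with $u_i\ne u_{i+1}$ for at most $10\alpha n$ indices $i$. Thus $\AC(5\alpha n)\subset\Step$. Put
$$\spr(u)=\dist(u,\AC(\alpha n)).$$
The set $\Step$ is a union of $e^{o(n)}$ subspaces of dimension $O(\alpha n)$. So any subset of $\Step\cap\{\av\le d^C\}$ has a $d^{-C}$-net of cardinality $e^{o(n)}$.

\subsection{Almost constant vectors}

\begin{prop}\label{invert}
There is an event $\G_1$ of probability at least $1-e^{-cn}$ on which $M$ and $M^T$ have the following property. Let $J$ expand into $K$, where $|J^c|,|K^c|\le\alpha n$. Let $|z|\le\Gamma$, let $x$ be supported on $J$, and put $\varrho=\av((M-z)^Kx)$. Then
\begin{align}
\av(x)&\le d^2\big(\dist(x,\Step)+\varrho\big),\label{inva}\\
|\Im z|\av(x)+\av(\Re x)&\le d^9\big(\dist(\Re x,\AC(2\alpha n))+\varrho\big).\label{invb}
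\end{align}
\end{prop}

We need two lemmas. The first is deterministic and uses the $\ell_1$ argument for expanders from \cite{BGIKS}.

\begin{lemma}\label{rip}
Let $J,K,z,x,\varrho$ be as in Proposition~\ref{invert}. If $\av(x)=1$ and $\dist(x,\AC(s_0))\le1/50$, then $\varrho\ge1$.
\end{lemma}

\begin{proof}
There is $u=\lambda\one_J+h$ with $\av(x-u)\le1/50$, where $h$ is supported on a set $I\subset J$ with $|I|\le s_0$. Order $I$ by decreasing $|h_j|$. Call a non-zero entry in a column of $I$ {\it first} if its row belongs to $K$ and meets no earlier column of $I$. For each $t$, the first $t$ columns contain at least $0.9dt$ first entries. Give each entry of column $j$ the weight $|h_j|$. By summation by parts, the first entries have total weight at least $0.9d\|h\|_1$, so the others have weight at most $0.1d\|h\|_1$. Hence $\|M^Kh\|_1\ge0.8d\|h\|_1$.

Put $b=\av((M-z)^Ku)/d$. The above gives $b\ge0.7\av(h)-2|\lambda|$. There are at least $n/2$ rows in $K\setminus\partial^+I$, and on them $(M-z)u$ equals $\lambda(d-z)\one-\lambda(M-z)\one_{J^c}$. So $b\ge|\lambda|/4$. Therefore $\av(u)\le17b$ and $\varrho\ge d(0.98/17-0.04)\ge1$.
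\end{proof}

\begin{lemma}\label{shuffle}
Fix $J_0\subset[n]$ and $\Delta>0$. Let $u,b\in\C^n$ be functions of the columns of $M$ indexed by $J_0$. The probability that the following three conditions hold together is at most $e^{-cn}$: the event of Lemma~\ref{private} occurs; $\dist(u,\AC(|J_0|+s_0))>\Delta$; fewer than $cn$ coordinates of $Mu-b$ have modulus at least $\Delta/2$.
\end{lemma}

\begin{proof}
Condition on the columns in $J_0$. Take a maximal family of disjoint pairs $\{j,j'\}\subset J_0^c$ with $|u_j-u_{j'}|>\Delta$. The uncovered coordinates in $J_0^c$ are within $\Delta$ of each other. So under the second condition there are at least $s_1$ pairs, and we keep exactly $s_1$.

Condition on all other columns and on the sum of the two columns in each pair. This determines the private rows of the $2s_1$ chosen columns. For each pair, independently, the rows where the sum equals $1$ are split uniformly into two halves, one for each column. Generate this splitting by a uniform perfect matching of those rows, followed by a fair coin for each matched couple, and condition on the matchings.

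If there are $cn$ private rows, we can select $cn/2$ of them governed by different coins. For a selected row $i$, the value $(Mu-b)_i$ depends only on its coin, and its two possible values are more than $\Delta$ apart. Chernoff's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invert}]
We apply Lemma~\ref{shuffle} to $e^{o(n)}$ choices of $(J_0,\Delta,u,b)$ described below. Let $\G_1$ be the event that the conclusion of Lemma~\ref{private} holds and none of these exceptional events occurs, for $M$ and for $M^T$. Assume $\av(x)=1$.

Suppose that \eqref{inva} fails. Then $x$ is within $2d^{-2}$ of a point $u$ of a fixed $d^{-2}$-net in $\Step\cap\{\av\le2\}$. By Lemma~\ref{rip}, $\dist(u,\AC(s_0))>1/100$. For some $z'$ in a fixed $d^{-1}$-net of the disc $|z|\le\Gamma$ we have $\av((M-z')^Ku)\le C/d$. Since $|K^c|=o(n)$, this contradicts Lemma~\ref{shuffle} with $J_0=\emptyset$ and $b=z'u$.

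For \eqref{invb} we recover the imaginary part from the real part and a few columns, as in \cite[Section~2]{LO}. Write $x=u+iv$ and $z=a+it$, so that
$$(M-z)x=\big((M-a)u+tv\big)+i\big((M-a)v-tu\big).$$
Put $\varrho'=\dist(u,\AC(2\alpha n))+\varrho$. Applying \eqref{inva} to $u$ and $a$ gives $\av(u)\le d^2(\varrho'+|t|)$. It therefore suffices to prove $|t|\le d^6\varrho'$.

Suppose that $\varrho'<|t|d^{-6}$. Then $u/t$ is within $2d^{-6}$ of a point $u'$ of a fixed $d^{-6}$-net in $\AC(2\alpha n)\cap\{\av\le3d^2\}$. Approximate $z$ by $a'+it'$ from a $d^{-7}$-net. Define $v'$ to be $-(M-a')u'$ on $K$, and on $K^c$ to be an approximation of $v_{K^c}$ from a $d^{-6}$-net. There are $e^{o(n)}$ choices of these data, including $K$. The displayed identity gives
$$\av(v-v')\le Cd^{-5},\qquad\av\big(((M-a')v'-t'^2u')_K\big)\le Cd^{-4}.$$
The vector $u'$ is constant outside a set $J_0$ with $|J_0|\le2\alpha n$. Since $M\one=d\one$, the vector $v'$ depends only on the columns in $J_0$. By \eqref{inva}, $\dist(x,\Step)\ge d^{-2}-d^{-5}$. As $u$ is within $d^{-5}$ of $\AC(2\alpha n)$, we get $\dist(v',\AC(3\alpha n))>d^{-2}/2$. This contradicts Lemma~\ref{shuffle} applied to $v'$ and $b=a'v'+t'^2u'$.
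\end{proof}

\subsection{Steep vectors}

The next lemma removes the largest coordinates of a vector at the cost of very few further rows. It uses the jump argument of \cite[Section~4]{LLTTY}. Put $p_0=2+\ln(41/\theta)/\ln(1+\theta)$.

\begin{lemma}\label{steep}
Let $M\in\G_0$ and $|K^c|\le k$, and let $T_0$ be the set given by Lemma~\ref{prune}. For $x\in\C^n$ put
$$R=N\big(\av(x_{T_0^c})+\|(M-z)^Kx\|_2/\sqrt n\big).$$
There is a set $T$ with $|T|\le(1+6\theta)k/d$, $|\partial^+T\cap K|\le7\theta k$ and $\|x_{T^c}\|_\infty\le(3d)^{p_0}R$.
\end{lemma}

\begin{proof}
Let $m_1=\lfloor\theta k/d\rfloor+1$ and $m_{i+1}=\lfloor(1+\theta)m_i\rfloor+1$. Let $p\le p_0$ be the first index with $m_p>41k/d$. Since $m_p-|T_0|\ge(k+1)/d$, we have $x^*_{m_p}\le R$. Call $i<p$ a jump if $x^*_{m_i}>3d\max(x^*_{m_{i+1}},R)$. If there is no jump, let $T$ index the $m_1-1$ largest coordinates. All three bounds then hold.

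Otherwise let $i$ be the last jump, and let $T$ index the $t=m_{i+1}-1$ largest coordinates. The bound on $\|x_{T^c}\|_\infty$ holds. Also $1\le t\le82k/d$, which forces $t\le2s_0$. So $T$ has at least $(1-2\theta)dt$ private rows. At least $(1-4\theta)dt$ of them have their index outside $T$ and meet $T$ in one of the $m_i$ largest coordinates. In each such row, $(M-z)x$ has modulus greater than $R$. At most $n/N^2\le\theta k$ rows of $K$ have this property. Hence $(1-4\theta)dt\le(1+\theta)k$, and
$$|\partial^+T\cap K|\le(d+1)t-(1-4\theta)dt+\theta k\le7\theta k.$$
\end{proof}

\section{Regular vectors}

We call $x\in\C^n$ {\it regular} if $\|x\|_2\le N^A\sqrt n$ and there is a set $T$ with $|T|\le k/\sqrt d$ such that
\begin{equation}\label{regular}
\av(\xi\cdot x_{T^c})+N^{-A}|\xi|\le d^{12}\spr(\xi\cdot x)\quad\mbox{for all }\xi\in\C.
\end{equation}
The coordinates of such a vector may lie close to a line in $\C$, so we first choose a suitable Euclidean structure on the plane.

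\subsection{Shapes}

A {\it shape} is a pair $(\Sigma,u_0)$, where $\Sigma$ is a positive definite operator on $\R^2=\C$ and $u_0\in\C$. Write $|\xi|_\Sigma=|\Sigma^{1/2}\xi|$ and $|u|^*_\Sigma=|\Sigma^{-1/2}u|$. Put
$$D_x(\xi)=\frac1{n^2}\sum_{j,j'}\|\xi\cdot(x_j-x_{j'})\|_{\mathbb T}^2.$$
We say that $x$ {\it has shape} $(\Sigma,u_0)$ if
\begin{align}
&\textstyle\sum_j\ln(1+|x_j-u_0|^*_\Sigma)\le2n,\tag{S1}\\
&D_x(\xi)\ge d^{-0.005}|\xi|_\Sigma^2\quad\mbox{whenever }|\xi|_\Sigma\le1,\tag{S2}\\
&\spr(\xi\cdot x)\le|\xi|_\Sigma\quad\mbox{for all }\xi.\tag{S3}
\end{align}

\begin{lemma}\label{shape}
There are $C_0=C_0(A)$ and a family of at most $N^{C_0}$ shapes, all with $\|\Sigma\|\le N^{C_0}$, such that every regular vector has one of these shapes.
\end{lemma}

\begin{proof}
Let $O$ be the set of $\xi$ for which the left side of \eqref{regular} is at most $1$. It lies between the discs of radii $N^{-A}/2$ and $N^A$. Let $O_s$ be the set of $\xi$ for which all but at most $s$ coordinates of $\xi\cdot x$ lie in a closed interval of length $2$. By Markov's inequality and \eqref{regular},
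$$d^{-1}O\subset O_s\subset d^{12}O\quad\mbox{for }2n/\sqrt d\le s\le\alpha n.$$
Let $a(s)=\max\{|\det(\xi,\xi')|:\xi,\xi'\in O_s\}$. Among the numbers $s=4^{-i}\alpha n$ with $1\le i\le\sqrt{\ln d}$, there is one with $a(4s)\le La(s)$, where $L=d^{o(1)}$. Note that $s=d^{-o(1)}n$.

Let $\xi_1,\xi_2$ attain $a(s)$, and define $\Sigma$ by $|t_1\xi_1+t_2\xi_2|_\Sigma=16(t_1^2+t_2^2)^{1/2}$. For some $u_0$, all but at most $2s$ coordinates of $x$ lie in the parallelogram
$$P=\{u:|\xi_1\cdot(u-u_0)|\le1,\ |\xi_2\cdot(u-u_0)|\le1\}.$$
This gives $\spr(\xi\cdot x)\le|\xi|_\Sigma/8$. The eigenvalues of $\Sigma$ lie in $[N^{-C},N^C]$. Since $\xi_i\in d^{12}O$, we have $|\xi_i\cdot u_0|\le Cd^{12}$, so $|u_0|\le N^C$.

The points of $P$ contribute at most $n/8$ to the sum in (S1). By concavity of the logarithm, the other indices outside $T$ contribute at most $\alpha n\ln(Cd^{12}/\alpha)=o(n)$. In the same way, those in $T$ contribute at most $C(k+1)\ln N=o(n)$.

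If $t_1\xi_1+t_2\xi_2\in O_{4s}$, then $|t_1|,|t_2|\le L$ by the definition of $a(4s)$. So $24L\xi/|\xi|_\Sigma\notin O_{4s}$ for every $\xi\ne0$. Hence for every $j$ there are at least $2s$ indices $j'$ with $x_{j'}\in P$ and $|\xi\cdot(x_j-x_{j'})|>|\xi|_\Sigma/(24L)$. If $x_j\in P$ and $|\xi|_\Sigma\le2$, these differences are at most $1/2$. Thus $D_x(\xi)\ge d^{-o(1)}|\xi|_\Sigma^2$ for $|\xi|_\Sigma\le2$.

All three properties hold with room to spare. They persist when the entries of $\Sigma$ and $u_0$ are rounded to multiples of $N^{-C'}$, for $C'$ large in terms of $A$.
\end{proof}

\subsection{The complexity of a vector}

Fix an even integer $r\ge20(C_0+2A+3)$. Until the end of Section~\ref{s:sb}, fix a shape from Lemma~\ref{shape}. For a scale $\sigma\ge N^{-A-1}$ put
$$\Sigma_\sigma=\Sigma+\sigma^2{\rm Id},\qquad V=\sqrt{\det\Sigma_\sigma},\qquad\nu(d\xi)=Ve^{-\pi\sigma^2|\xi|^2}d\xi.$$
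The total mass of $\nu$ satisfies
\begin{equation}\label{mass}
1\le|\nu|=V/\sigma^2\le N^{C_0+2A+3}\le n^{r/10}.
\end{equation}
For $x\in\C^n$, the {\it energy} of a set $J\subset[n]$ is
\begin{align*}
E(J)&=\int\Big|\frac1n\sum_{j\in J}e(\xi\cdot x_j)\Big|^r\nu(d\xi)\\
&=\frac V{n^r}\sum_{j_1,\dots,j_r\in J}g_\sigma(x_{j_1}-x_{j_2}+\dots-x_{j_r}).
\end{align*}
It is monotone in $J$. A {\it grading} of $x$ is a sequence of integers $\ell_j\ge0$ such that $E(\{j:\ell_j\le t\})\le e^t$ for all integers $t\ge0$. The {\it complexity} $\HH_\sigma(x)$ is the minimum of $n^{-1}\sum_j\ell_j$ over all gradings.

\begin{lemma}\label{basic}
We have $\HH_\sigma(x)\le1$ if $\sigma^2\ge\|\Sigma\|$, and $\HH_\sigma(x)\le\HH_{2\sigma}(x)+2$ for all $\sigma$. If $\|x-x'\|_\infty\le\sigma$, then $|\HH_\sigma(x)-\HH_\sigma(x')|\le C$.
\end{lemma}

\begin{proof}
In the first case $|\nu|\le2$. The second claim follows from $g_\sigma\le4g_{2\sigma}$ and the monotonicity of $V$ in $\sigma$. For the third, note that $g_\sigma(u+h)\le Cg_{2\sigma}(u)$ when $|h|\le r\sigma$. By the integral formula, replacing $g_\sigma$ by $g_{2\sigma}$ with $V$ fixed does not increase the energy. So energies change by at most a constant factor.
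\end{proof}

Let $\X_\sigma$ be the set of vectors within $\ell_\infty$-distance $\sigma$ of a vector of the given shape. Put $D_{x,\sigma}(\xi)=D_x(\xi)+\sigma^2|\xi|^2$. By the triangle inequality, every $x\in\X_\sigma$ satisfies
\begin{equation}\label{xs}
\begin{aligned}
&\textstyle\sum_j\ln(1+|x_j-u_0|^*_{\Sigma_\sigma})\le3n,\\
&D_{x,\sigma}(\xi)\ge\tfrac19d^{-0.005}|\xi|^2_{\Sigma_\sigma}\quad\mbox{whenever }|\xi|_{\Sigma_\sigma}\le1.
\end{aligned}
\end{equation}

\begin{lemma}\label{volume}
For $L\ge0$, the set $\{x\in\X_\sigma:\HH_\sigma(x)\ge L\}$ has volume at most $(CVe^{-3L/4})^n$.
\end{lemma}

\begin{proof}
Fix such an $x$. Put $J_t=[n]$ for $t\ge\lceil\ln|\nu|\rceil$, and define downwards
\begin{align*}
m_t(j)&=\frac V{n^{r-1}}\sum_{j_2,\dots,j_r\in J_t}g_\sigma(x_j-x_{j_2}+\dots-x_{j_r}),\\
J_{t-1}&=\{j\in J_t:m_t(j)\le e^{t-1}\}.
\end{align*}
Then $E(J_t)\le e^t$ for all $t\ge0$. So $\ell_j=\min\{t\ge0:j\in J_t\}$ is a grading, and $\sum_j\ell_j\ge Ln$.

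Sample $r-1$ independent lists, each of $\lceil\sqrt n\rceil$ independent uniform indices. Let $p(u)$ be the average of $g_\sigma(u-x_{j_2}+\dots-x_{j_r})$ over all choices of one index from each list. It is a probability density that depends only on the sampled coordinates.

Suppose that $\ell_j=t\ge1$. Let $Y\le Vp(x_j)$ be obtained by dropping the terms with an index outside $J_t$. Then $\Exp Y=m_t(j)>e^{t-1}$. If $a\ge1$ of the indices in one term of this average are fixed, its expectation over the others is at most
$$\int\Big|\frac1n\sum_{i\in J_t}e(\xi\cdot x_i)\Big|^{r-1-a}d\nu\le E(J_t)^{\frac{r-1-a}r}|\nu|^{\frac{a+1}r}\le e^tn^{a/5}.$$
Grouping pairs of terms by the lists in which they use the same sample, we get
$${\rm Var}\,Y\le\sum_{a\ge1}\binom{r-1}an^{-a/2}e^tn^{a/5}\,\Exp Y\le Cn^{-0.3}(\Exp Y)^2.$$
So $Vp(x_j)\ge e^{t-2}$ with probability at least $3/4$. Since $Vp\le|\nu|$, some choice of lists satisfies
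$$\sum_{j\ {\rm not\ sampled}}\ln(1+Vp(x_j))\ge\tfrac34Ln-Cn.$$

There are at most $C^n$ choices of lists. Fix one, and put $w(u)=(1+|u-u_0|^*_{\Sigma_\sigma})^{-3}$. By \eqref{xs}, the vectors corresponding to these lists satisfy
$$1\le C^ne^{-3Ln/4}\prod_jw(x_j)\prod_{j\ {\rm not\ sampled}}(1+Vp(x_j)).$$
Integrate first over the coordinates that are not sampled, and then over the others, using $\int w\le\int w(1+Vp)\le CV$.
\end{proof}

We call $x$ {\it $\sigma$-generic} if $x\in\X_\sigma$ and $\HH_\sigma(x)\le0.2\ln d$. Define $\delta$ by $\delta^2=d^{-0.97}$.

\begin{lemma}\label{nonres}
If $x$ is $\sigma$-generic and $|\xi|_{\Sigma_\sigma}\ge\delta$, then $D_{x,\sigma}(\xi)\ge2d^{-0.98}$.
\end{lemma}

\begin{proof}
By \eqref{xs} we may assume $|\xi|_{\Sigma_\sigma}\ge1$. Put $\gamma^2=D_{x,\sigma}(\xi)$. There is $a\in\R$ with $\sum_j\|\xi\cdot x_j-a\|_{\mathbb T}^2\le\gamma^2n$. Take an optimal grading. By Markov's inequality there is a set $J$ of at least $n/4$ indices on which
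$$\ell_j\le\lceil0.4\ln d\rceil,\qquad\|\xi\cdot x_j-a\|_{\mathbb T}\le3\gamma,\qquad|x_j-u_0|^*_{\Sigma_\sigma}\le C.$$
Let $Z$ be the sum of $r/2$ independent uniform elements of $(x_j)_{j\in J}$ and an independent variable with density $g_{\sigma/\sqrt2}$. With probability at least $1/2$, it lies in
$$\{u:|u-ru_0/2|^*_{\Sigma_\sigma}\le C,\ \|\xi\cdot u-ra/2\|_{\mathbb T}\le C\gamma\}.$$
Since $|\xi|_{\Sigma_\sigma}\ge1$, this set has area at most $CV\gamma$. So the density of $Z$ has squared $L_2$-norm at least $c/(V\gamma)$. By Plancherel's identity this squared norm is at most $4^rE(J)/V\le Cd^{0.4}/V$. Hence $\gamma^2\ge cd^{-0.8}$.
\end{proof}

\section{A small ball probability theorem}\label{s:sb}

Fix $K$ with $|K^c|\le2k$. Except in Corollary~\ref{structure}, we also fix a $\sigma$-generic vector $x$ and an optimal grading $\ell$.

Call $y\in\C^K$ {\it scattered} if there are at least $\alpha n/2$ disjoint pairs $\{i,i'\}\subset K$ with $|y_i-y_{i'}|_{\Sigma_\sigma}>\delta$. Taking a maximal family of pairs shows that if $y$ is not scattered, then there is a set $U\subset K$ such that
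\begin{equation}\label{major}
|U|\le\alpha n\quad\mbox{and}\quad|y_i-y_{i'}|_{\Sigma_\sigma}\le\delta\ \mbox{ for all }i,i'\in K\setminus U.
\end{equation}

An {\it elementary weight} is a function $f=f_0\prod_{1\le l\le d/100}f_l(\zeta_l)$ of the array with the following properties. All factors have modulus at most one. The factor $f_0$ depends only on the frozen layers. The other factors together depend on at most $rn$ slots.

\begin{prop}\label{minor}
For every elementary weight $f$,
$$\int_{y\ {\rm scattered}}\big|\Exp f\,e(\langle y,M^Kx\rangle)\big|\,e^{-\pi d\sigma^2\|y\|_2^2}\,dy\le V^{-|K|}\exp(-d^{0.01}n).$$
If $d\le n^{1/4}$, the same holds for the expectation $\Exp'$ with respect to $\Prob'$.
\end{prop}

The proof combines an integral bound, which uses $r$ layers, with a pointwise bound, which uses the other active layers.

\begin{lemma}\label{layer}
Let $\zeta_l$ be a uniform arrangement of a fixed multiset of $n$ indices with multiplicities at most $d$. Let $U\subset K$, and let $t_i\ge0$, $i\in U$, be integers. Suppose that $|f_l|\le1$ and that $f_l(\zeta_l)=0$ unless $\ell_{\zeta_l(i)}\le t_i$ for all $i\in U$. Put $\psi_l(y)=\Exp f_l(\zeta_l)\,e(\sum_iy_i\cdot x_{\zeta_l(i)})$. Then for every fixed $y_{K\setminus U}$,
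$$\int|\psi_l(y)|^r\prod_{i\in U}\nu(dy_i)\le(ed)^{r|U|}\exp\Big(\sum_{i\in U}t_i\Big).$$
\end{lemma}

\begin{proof}
Any given restriction of $\zeta_l$ to $U$ has probability at most $(ed/n)^{|U|}$. Thus $\psi_l$ is a linear combination of the functions $\prod_{i\in U}e(y_i\cdot x_{j_i})$ with $\ell_{j_i}\le t_i$, and the coefficients have modulus at most $(ed/n)^{|U|}$. Expand the even power and integrate. Since $g_\sigma\ge0$, the result is at most $(ed)^{r|U|}\prod_{i\in U}E(\{j:\ell_j\le t_i\})$.
\end{proof}

\begin{lemma}\label{switch}
Delete at most $r$ layers. Let $\Omega$ be either the set of all arrays on the remaining slots, or the set of all simple ones. Fix at most $3rn$ exceptional slots. Let $F$ be a function on $\Omega$ with $|F|\le1$. Suppose that $F$ is unchanged by exchanging the values in two non-exceptional slots of the same active layer, whenever the result lies in $\Omega$. Then for every scattered $y$,
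$$\Big|\frac1{|\Omega|}\sum_{\zeta\in\Omega}F(\zeta)\,e\Big(\sum_{i,l}y_i\cdot x_{\zeta(i,l)}\Big)\Big|\,e^{-\pi(d-1)\sigma^2\|y\|_2^2}\le\exp(-d^{0.015}n).$$
\end{lemma}

\begin{proof}
At least $\alpha n/4$ of the pairs of rows $\{i,i'\}$ in the definition of a scattered vector contain at most $d/400$ exceptional slots. For each such pair put $\xi=y_i-y_{i'}$. Fix $h=\lceil d/200\rceil$ {\it cells} $\{(i,l),(i',l)\}$, with $l$ active and neither slot exceptional.

If $\Omega$ consists of the simple arrays, call a cell {\it free} when each of its two values occurs only once in the two rows. In the other case call all cells free. Exchanging the values in a free cell preserves $\Omega$, $F$ and the set of free cells. Average over all these exchanges. A free cell with values $a,b$ gives the factor
$$|\cos(\pi\xi\cdot(x_a-x_b))|\le e^{-2X},\qquad X=\|\xi\cdot(x_a-x_b)\|_{\mathbb T}^2\in[0,1/4].$$
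The rows are independent under the uniform measure on $\Omega$. It therefore suffices to gain a factor $\exp(-cd^{0.02})$ from each pair of rows.

If $\sigma^2|\xi|^2\ge d^{-0.98}$, the Gaussian factor provides this gain. Otherwise $D:=D_x(\xi)\ge d^{-0.98}$ by Lemma~\ref{nonres}. For unrestricted arrays the cells are independent, and $e^{-2X}\le1-X$ gives the factor $e^{-hD}$.

Consider simple arrays. Since $d\le n/2$, each of the two rows has at least a third of its values outside the other, except with probability $e^{-cd}$. The rows are ordered uniformly and independently. So hypergeometric tail bounds give at least $h'=\lceil h/20\rceil$ free cells, except with probability $e^{-cd}$.

Condition on which slots of the two rows have equal values. The values in the first $h'$ free cells are then a uniform sample without replacement, of size $2h'\le n/4$. By the triangle inequality, $\sum_a\|\xi\cdot(x_a-x_b)\|^2_{\mathbb T}\ge nD/4$ for every $b$. By Chernoff's bound for sampling without replacement, except with probability $ne^{-cnD}$, the part of this sum over the unsampled $a$ is at least $nD/8$ for every $b$. Reveal the cells one at a time. As long as the unused indices have this property, the next $X$ has conditional expectation at least $D/16$. The expected factor from this pair of rows is therefore at most
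$$e^{-h'D/16}+ne^{-cnD}+e^{-cd}\le\exp(-cd^{0.02}),$$
where we used $nD\ge n^{0.02}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{minor}]
Suppose first that $d>n^{1/4}$. Apply Lemma~\ref{switch} to $f$ times the indicator that the array is balanced. By \eqref{bal} and \eqref{mass}, the integral is at most
$$V^{-|K|}(n+1)^n|\nu|^n\exp(-d^{0.015}n).$$
Since $(n+1)|\nu|\le d^C$, this suffices.

Now let $d\le n^{1/4}$. By \eqref{mckay} we may work with $\Exp'$, with or without the indicator that $\zeta$ is simple. Choose at least $cd$ disjoint groups of $r$ active layers. The sum of $\ell_{\zeta(i,l)}$ over all slots is at most $dn\ln d$. So the first group $G$ with the smallest total grade has total grade at most $Cn\ln d$. Split the expectation according to $G$ and the numbers $t_{il}=\ell_{\zeta(i,l)}$, $l\in G$. This gives $d^{Cn}$ terms. In each term the new indicator is a product of functions of single layers of $G$ and of a function of the total grades of the other layers.

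If the indicator of simplicity is present, write it as
$$1\{\zeta\mbox{ is simple on the layers outside }G\}\prod_{i\le n}\prod_{l\in G}\Big(1-\sum_{l'}1\{\zeta(i,l)=\zeta(i,l')\}\Big).$$
Here $l'$ runs over the layers outside $G$ and the layers of $G$ preceding $l$. Expand the product into at most $d^{rn}$ terms, and use $1\{a=b\}=n^{-1}\sum_{t=1}^ne(t(a-b)/n)$. Each term becomes an average of products of unimodular functions of single slots, involving at most $2rn$ slots.

In each resulting term, condition on the multisets of values of the layers in $G$. These layers and the rest of the array become independent, so the conditional expectation has the form $\psi_0(y)\prod_{l\in G}\psi_l(y)$. The rest of the array is uniform among arrays with prescribed multiplicities, each at most $d$. Each such array has probability at most
$$\frac{(d!)^n}{(n(d-r))!}\le d^{Cn}n^{-n(d-r)}.$$
The multiplicities and the total grades of layers are invariant under exchanges within a layer. So Lemma~\ref{switch} gives, for scattered $y$,
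$$|\psi_0(y)|\,e^{-\pi(d-1)\sigma^2\|y\|_2^2}\le d^{Cn}\exp(-d^{0.015}n).$$
H\"older's inequality and Lemma~\ref{layer} with $U=K$ give
$$\int\prod_{l\in G}|\psi_l(y)|\,e^{-\pi\sigma^2\|y\|_2^2}\,dy\le V^{-|K|}d^{Cn}.$$
Multiply these bounds and sum over the terms.
\end{proof}

Let $\Event_K$ be the event that $K$ expands into $[n]$ for the matrix $M^T$.

\begin{theor}[Small ball probability]\label{sb}
If $x$ is $\sigma$-generic and $b\in\C^K$, then
$$\Prob\big(\Event_K\mbox{ and }\|M^Kx-b\|_2\le3\sigma\Gamma\sqrt n\big)\le d^{0.04n}(\sigma^2/V)^n.$$
\end{theor}

\begin{proof}
Suppose first that $d\le n^{1/4}$. Choose an integer $t_*\le C\ln d$ such that fewer than $ds_0/3$ grades exceed $t_*$. For $i\in K$, let $t_i$ be the least integer $t\ge t_*$ such that at least half of the values in row $i$ have grade at most $t$.

Let $t\ge t_*$ and $J=\{j:\ell_j>t\}$. On $\Event_K$, any set $I$ of at most $s_0$ rows of $K$ with $t_i>t$ satisfies $0.9d|I|\le|J|+d|I|/2$. Thus $|I|\le3|J|/d<s_0$, and so at most $3|J|/d$ rows have $t_i>t$. Summing over $t$ gives $\sum_i(t_i-t_*)\le n$. There are at most $4^n$ such sequences $(t_i)$.

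Given $M$, with probability at least $3^{-rn}$ we have $\ell_{\zeta(i,l)}\le t_i$ for all $i\in K$ and $l\le r$. For a fixed sequence $(t_i)$, the indicator $f$ of this last condition is an elementary weight. Put $\Phi(y)=\Exp'f\,e(\langle y,M^Kx\rangle)$. Bound the indicator of the ball by $e^{9\pi n}\exp(-\pi\|M^Kx-b\|_2^2/(\sigma\Gamma)^2)$. By \eqref{mckay} and Fourier inversion, the probability in question is at most
\begin{equation}\label{fourier}
C^n(\sigma\Gamma)^{2|K|}\int|\Phi(y)|\,e^{-\pi d\sigma^2\|y\|_2^2}\,dy
\end{equation}
for one of these sequences. If $d>n^{1/4}$, the same bound holds directly with $\Phi(y)=\Exp\,e(\langle y,M^Kx\rangle)$.

In both cases, for $|U|\le\alpha n$ and fixed $y_{K\setminus U}$,
$$\int|\Phi(y)|\prod_{i\in U}\nu(dy_i)\le C^n.$$
For $d>n^{1/4}$ this follows from $|\nu|\le d^C$. For $d\le n^{1/4}$, condition on the multisets of the first $r$ layers and on all other layers. Then use H\"older's inequality, Lemma~\ref{layer} and $\sum_{i\in U}t_i\le2n$.

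To integrate over the vectors that are not scattered, fix $U$ as in \eqref{major} and an index $i_0\in K\setminus U$. The coordinate $y_{i_0}$ contributes $\nu$-measure $|\nu|$. Each other coordinate outside $U$ contributes at most $\pi\delta^2$. Together with Proposition~\ref{minor}, this bounds the integral in \eqref{fourier} by $V^{-|K|}d^{-(0.97-o(1))n}$. Finally, $\Gamma^2=d^{1+o(1)}$ and $(V/\sigma^2)^{|K^c|}=e^{o(n)}$.
\end{proof}

We deduce that approximate solutions have small complexity. A random perturbation lets us use the Hilbert--Schmidt norm in place of the operator norm, as in Livshyts \cite{Liv}.

\begin{cor}\label{structure}
Fix $|z|\le\Gamma$, $b\in\C^K$ and $N^{-A}\le\eta\le1$. With probability at most $e^{-n}$, the event $\Event_K$ holds and there is $x$ of the given shape with
$$\|(M-z)^Kx-b\|_2\le3\eta\sqrt n\quad\mbox{and}\quad\HH_{\eta/\sqrt d}(x)>0.1\ln d.$$
\end{cor}

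\begin{proof}
Put $L=0.1\ln d$. By Lemma~\ref{basic}, such an $x$ satisfies $L<\HH_\sigma(x)\le L+2$ for some $\sigma=2^i\eta/\sqrt d$ with $0\le i\le C\ln N$. Let $x'$ be uniform in the polydisc $\|x'-x\|_\infty\le\sigma$. Then $x'$ belongs to
$$Y_\sigma=\{u\in\X_\sigma:|\HH_\sigma(u)-L|\le C\},$$
which consists of $\sigma$-generic vectors. The mean of $\|(M-z)(x'-x)\|_2^2$ is $\sigma^2\|M-z\|_{HS}^2/2\le2\sigma^2\Gamma^2n$. So at least half of the polydisc satisfies $\|(M-z)^Kx'-b\|_2\le3\sigma\Gamma\sqrt n$.

By Fubini's theorem, Theorem~\ref{sb} and Lemma~\ref{volume}, the probability that this happens on $\Event_K$ for a given $\sigma$ is at most
$$2(\pi\sigma^2)^{-n}\,|Y_\sigma|\,d^{0.04n}(\sigma^2/V)^n\le(Cd^{0.04-0.075})^n.$$
Sum over $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Vectors with prescribed coordinates}

Fix $K,S\subset[n]$ with
$$|K^c|\le2k,\qquad|S|\le3(k+1),\qquad q:=|S|-|K^c|\ge k+1.$$
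Fix $|z|\le\Gamma$ and $N^{-A}\le\eta\le1$. Fix $x^0\in\C^S$ having at least $k+1$ coordinates of modulus at least $1/2$. We consider two cases.
\begin{itemize}
\item In the {\it real case}, $z$ and $x^0$ are real, and we put $\beta=1$ and $\omega=1$.
\item In the {\it complex case}, $\beta=2$ and $0<\omega\le\min(1,|\Im z|)$.
\end{itemize}
Let $\mathcal B$ be the event that $M\in\G_0\cap\G_1$, that $K$ $0.95$-expands into $S^c$ for $M^T$, and that there is $x$ with
$$x_S=x^0,\qquad\|x\|_\infty\le N^{A-2},\qquad\|(M-z)^Kx\|_2\le\eta\sqrt n/N.$$
This system has $q$ more equations than unknowns. The next proposition shows that each extra equation costs about $\eta^\beta$. It is essential that the exponent $22$ does not depend on $A$.

\begin{prop}\label{pinned}
We have $\Prob(\mathcal B)\le(N^{22}\eta/\omega)^{\beta q}+e^{-cn}$.
\end{prop}

\begin{proof}
Let $\Pi$ denote the real part in the real case and the identity in the complex case. Put $B=(M-z)^K$, and let $B_0$ consist of its columns in $S^c$. Put $n'=|S^c|$, $\mu=N^{1-A}$ and $\tau=\omega N^{-14}$. All integrals in $x$ are over the affine space $\{x:x_S=x^0\}$. For $b\in\Pi\C^K$ let
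$$Q_b(x)=\mu^2\|x_{S^c}\|_2^2+\eta^{-2}\|Bx-b\|_2^2,\qquad W=\det(B_0^*B_0+\mu^2\eta^2).$$
Then
\begin{equation}\label{gauss}
W\eta^{-2n'}\int e^{-\pi Q_b(x)}\,dx=e^{-\pi\min Q_b}\le1.
\end{equation}
Let $\Event$ be the event that $K$ expands into $S^c$ for the transpose of the matrix of the frozen layers. Then $\mathcal B\subset\Event\subset\Event_K$.

\medskip\noindent{\it Step 1. The Gaussian measure lives on regular vectors.}
Let $\mathcal R_0$ be the non-random set of $x$ such that $x_S=x^0$, $\|x\|_2\le3N^{A-1}\sqrt n$ and, for some $T$ with $|T|\le k/\sqrt d$,
\begin{equation}\label{rzero}
\av(\xi\cdot x_{T^c})+\eta|\xi|+\omega|\Pi\xi|/N\le d^{12}\spr(\xi\cdot x)\quad\mbox{for all }\xi.
\end{equation}
Fix $M\in\mathcal B$, so that $\min Q_0\le2n/N^2$. Sample $x$ with density proportional to $e^{-\pi Q_0}$. We claim that $x\in\mathcal R_0$ with probability at least $0.8$.

The mean of $Q_0-\min Q_0$ is $n'/\pi$, so $Q_0(x)\le4n$ with probability at least $0.9$. In that case $\|x\|_2\le3N^{A-1}\sqrt n$ and $\av(Bx)\le2\eta$.

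Since $\mu^2+\eta^{-2}\|B_0\|^2\le9d^2/\eta^2$, the vector $x_{S^c}$ has an independent summand whose coordinates are independent with density $g_{\eta/(3d)}$. Fix $\lfloor n'/2\rfloor$ disjoint pairs in $S^c$. If $|\xi|=1$ and $\spr(\xi\cdot x)\le2\eta/d^2$, then $|\xi\cdot(x_j-x_{j'})|\le80\eta/d^2$ for at least $n/4$ of the pairs. This has probability at most $2^n(C/d)^{n/4}$. Take a union bound over a net of $N^C$ directions. With probability at least $0.8$ we then have both $Q_0(x)\le4n$ and $\spr(\xi\cdot x)\ge\eta|\xi|/d^2$ for all $\xi$.

Take $T$ and $K'$ from Lemma~\ref{prune}, and apply \eqref{invb} to $\bar\xi x_{T^c}$. We obtain
$$|\Im z|\,|\xi|\av(x_{T^c})+\av(\xi\cdot x_{T^c})\le d^9\big(\spr(\xi\cdot x)+2\eta|\xi|\big)\le3d^{11}\spr(\xi\cdot x).$$
At least $(k+1)/2$ coordinates of $x^0$ of modulus at least $1/2$ lie outside $T$. So in both cases the left side is at least $\omega|\Pi\xi|/N$. This proves \eqref{rzero} and the claim.

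\medskip\noindent{\it Step 2. Smoothing.}
For $i=1,2$, let $\mathcal R_i$ consist of the vectors $x+h$ with $x\in\mathcal R_0$, $h\in\Pi\C^{S^c}$ and $\|h\|_2\le2i\tau\sqrt n$. For such $h$ we have $\av(\xi\cdot h)\le4\tau|\Pi\xi|$. So \eqref{rzero} holds on $\mathcal R_2$ with $\omega/2$ in place of $\omega$. In particular, every $x\in\mathcal R_2$ is regular. Assign to it the first shape from Lemma~\ref{shape} that it has. By (S3),
\begin{equation}\label{pi}
|\Pi\xi|\le|\xi|_\Sigma/\tau\quad\mbox{for all }\xi.
\end{equation}

Let $\phi(x)$ be the probability that $x+h\in\mathcal R_1$, where $h\in\Pi\C^{S^c}$ has density proportional to $e^{-\pi\|h\|_2^2/\tau^2}$. Then $\phi\ge1/2$ on $\mathcal R_0$ and $\phi\le e^{-n}$ outside $\mathcal R_2$. Put
$$I_b=W\eta^{-2n'}\int\phi(x)\,e^{-\pi Q_b(x)}\,dx\in[0,1].$$
By Step 1 and \eqref{gauss},
\begin{equation}\label{lower}
\Prob(\mathcal B)\le4e^q\,\Exp\,1_\Event I_0.
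\end{equation}
For a finite signed measure $\kappa$ on $\Pi\C^K$ with Fourier transform $\psi$, put $I(\psi)=\int I_b\,\kappa(db)$. Then $I(1)=I_0$ and $|I(\psi)|\le\|\psi\|_{\mathcal F}$. Since $|K|-n'=q$, Fourier inversion gives
\begin{equation}\label{ipsi}
I(\psi)=W\eta^{2q}\iint\phi(x)\,\psi(\Pi y)\,e(\langle y,Bx\rangle)\,e^{-\pi\mu^2\|x_{S^c}\|_2^2-\pi\eta^2\|y\|_2^2}\,dx\,dy,
\end{equation}
where $y$ runs over $\C^K$.

\medskip\noindent{\it Step 3. Two cutoffs.}
Apply Lemma~\ref{cutoff} with $t=N$ to the $\ell_1$-ball of radius $nN^4/\tau$ in $\Pi\C^K=\R^{\beta|K|}$. Call the resulting function $\chi_0$. It satisfies $\|\chi_0\|_{\mathcal F}\le(1+1/N)^n\le e^q$.

Apply the lemma with $t=1/\alpha$ to the ball of radius $1/\tau$ in $\R^\beta$, and call the result $\vartheta$. For $y\in\Pi\C^K$, let $\nabla_iy$ be the differences of consecutive coordinates, and put
$$\chi_1(y)=\sum_{|U|\le2\alpha n}\ \prod_{i\in U}(1-\vartheta(\nabla_iy))\prod_{i\notin U}\vartheta(\nabla_iy).$$
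Since $\|\vartheta\|_{\mathcal F}\le1+\alpha$, we have $\|\chi_1\|_{\mathcal F}\le e^{o(n)}$. If at most $2\alpha n$ differences exceed $1/\tau$ in modulus, then $\chi_1(y)=1$. If $\chi_1(y)\ne0$, then at most $2\alpha n$ differences exceed $3/(\alpha\tau)$. In that case, cutting $K$ at these places and then into blocks of length at most $1/\alpha$ shows that $\dist(y,\Step)\le d/\tau$.

We estimate the three terms in
$$I_0=I(\chi_0)+I\big((1-\chi_0)\chi_1\big)+I\big((1-\chi_0)(1-\chi_1)\big).$$

\medskip\noindent{\it Step 4. Small frequencies.}
The vectors $\Pi Bx$ lie in an affine subspace of $\Pi\C^K$ of real codimension $m=\beta q$. Let $H$ be its orthogonal direction. By \eqref{gauss}, $I_b\le e^{-\pi s^2/\eta^2}$, where $s$ is the Euclidean distance from $b$ to this affine subspace.

By the Cauchy--Binet formula, the projection of $H$ onto some set of $m$ coordinates shrinks volume by a factor of at most $\binom{2n}m^{1/2}$. So every section of the $\ell_1$-ball of radius $2nN^5/\tau$ parallel to $H$ has volume at most
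$$\binom{2n}m^{1/2}\frac{(4nN^5/\tau)^m}{m!}\le(N^{6.5}/\tau)^m,$$
where we used $n/m\le N/d$. Lemma~\ref{cutoff} now gives, for every $M$,
$$|I(\chi_0)|\le e^q(N^{6.5}\eta/\tau)^{\beta q}\le(N^{21}\eta/\omega)^{\beta q}.$$

\medskip\noindent{\it Step 5. Large frequencies close to step vectors.}
Let $\psi=(1-\chi_0)\chi_1$, and suppose that $\Event\cap\G_1$ holds. If $\psi(\Pi y)\ne0$, then $\av(\Pi y)\ge N^4/(2\tau)$ and $\dist(\Pi y,\Step)\le d/\tau$. Note that $\Pi$ commutes with $B_0^*$. So \eqref{inva} for $M^T$ and $\bar z$ gives $\|\Pi B_0^*y\|_2\ge N\sqrt n/\tau$.

In the directions $\Pi\C^{S^c}$, the function $\phi$ is a positive mixture of Gaussians of width $\tau$. Integrating each of them, and using $\mu\tau\le1$, we get
$$\Big|\int\phi(x)\,e^{-\pi\mu^2\|x_{S^c}\|_2^2}\,e(\langle y,Bx\rangle)\,dx\Big|\le\mu^{-2n'}\exp\big(-\pi\tau^2\|\Pi B_0^*y\|_2^2/2\big).$$
Hence \eqref{ipsi} gives $|I(\psi)|\le N^{Cn}e^{-N^2n}\le e^{-n}$. Outside $\G_1$ we use $|I(\psi)|\le e^{o(n)}$. Thus $\Exp\,1_\Event|I(\psi)|\le e^{-cn}$.

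\medskip\noindent{\it Step 6. Scattered frequencies.}
Let $\psi=(1-\chi_0)(1-\chi_1)$, so that $\|\psi\|_{\mathcal F}\le e^{o(n)}$, and let $\sigma=\eta/\sqrt d$. We split the integral in $x$ defining $\Exp\,1_\Event I(\psi)$ into three parts.

The vectors outside $\mathcal R_2$ contribute at most $e^{-n+o(n)}$.

Next consider $x\in\mathcal R_2$ with $\HH_\sigma(x)>0.1\ln d$, and fix $b$. The part of $I_b$ where $Q_b>9n$ is at most $2^ne^{-9\pi n/2}$. The part where $Q_b\le9n$ is at most one. On $\Event$ it vanishes unless the event of Corollary~\ref{structure} occurs for some shape. Integrating in $b$, we see that these vectors also contribute at most $e^{-n+o(n)}$.

The remaining vectors $x$ are $\sigma$-generic. If $y$ is not scattered for the shape of $x$, then $\chi_1(\Pi y)=1$ by \eqref{major} and \eqref{pi}. So only scattered $y$ appear in \eqref{ipsi}.

We claim that $1_\Event W$ is a linear combination of elementary weights whose coefficients have total modulus at most $d^{Cn}$. By the Cauchy--Binet formula,
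$$W=\sum_{I\subset K,\ J\subset S^c,\ |I|=|J|}(\mu\eta)^{2(n'-|J|)}\,|\det(M-z)_{I,J}|^2.$$
Write $M-z=\sum_{l=0}^dP_l$, where $P_0=-z\,{\rm Id}$ and $P_l$ is the matrix of the $l$-th layer. Then $\det(M-z)_{I,J}$ is a sum of at most $(d+1)^{2n}$ terms $\pm\prod_l\det(P_l)_{I_l,J_l}$, indexed by ordered partitions of $I$ and $J$. For $l\ge1$, the $l$-th factor lies in $\{0,\pm1\}$ and depends only on the slots $I_l\times\{l\}$. So each term in the expansion of $W$ is a product over layers and involves at most $2n$ slots. Since $1_\Event$ depends only on the frozen layers, the claim follows.

Integrating $\prod_{j\notin S}w(x_j)$ as in Lemma~\ref{volume}, we see that the vectors of a given shape with $x_S=x^0$ have volume at most $C^nV^{n'}$. By Proposition~\ref{minor}, the generic vectors of this shape contribute at most
$$d^{Cn}\,\eta^{2q}\,V^{n'-|K|}\exp(-d^{0.01}n)\le e^{-2n},$$
because $n'-|K|=-q$ and $\eta^2/V\le d$. Summing over shapes, we get $|\Exp\,1_\Event I(\psi)|\le e^{-cn}$.

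Steps 4--6, together with \eqref{lower} and $q=o(n)$, prove the proposition.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $P=2p_0+5$, with $p_0$ as in Lemma~\ref{steep}. For each $k$ define
$$\omega_1=1,\qquad\eta_\beta=\big(\omega_\beta^3N^{-4P-102}\big)^{3/\eps}\quad(\beta=1,2),\qquad\omega_2=\eta_1N^{-P-2}.$$
These numbers are powers of $N$ whose exponents depend only on $\eps$. Choose $A\ge\max(100,P+2)$ with $\eta_2\ge N^{-A}$.

Let $M\in\G_0\cap\G_1$. Suppose that \eqref{mainineq}, with exponent $A+2P+3$, fails for some $k,K_0,S_0,z,\lambda,x$. Put $\iota=0$ if $\lambda=0$, and $\iota=1$ otherwise. Passing to a subset, we may assume that $|S_0|=\lfloor(1+\eps)k\rfloor+1+\iota$. Let
$$\Lambda=\|(M-z)^{K_0}x\|_2+\|(x-\lambda\one)_{S_0}\|_2.$$
We show that $M$ belongs to one of a family of events $\mathcal B$ from Proposition~\ref{pinned}.

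Let $T_0$ and $T$ be as in Lemma~\ref{steep} for $K_0$, and put $a=\av(x_{T_0^c})$. Since $|T|\le(1+\eps)k/d$,
$$N^{A+2P+3}\Lambda<\|x_{T^c}\|_2\le(3d)^{p_0}N(a\sqrt n+\Lambda).$$
So $a\sqrt n>\Lambda$, and we normalize $a=d^3$. Then
$$\|x_{T^c}\|_\infty\le N^P/2\quad\mbox{and}\quad\Lambda\le N^{-A-P-2}\sqrt n.$$
By \eqref{inva}, $\dist(x_{T_0^c},\Step)\ge d-1$. Hence more than $5\alpha n$ coordinates of $x$ have modulus at least $2$. Multiplying $x$ and $\lambda$ by $i$ if necessary, we find a set $S_1$ of $k+1$ indices outside $S_0\cup T$ on which $|\Re x_j|\ge1$.

Put $S_2=S_0\setminus T$ and $S=S_1\cup S_2$. Lemma~\ref{prune} for $M^T$ gives a set $T_1$ whose complement $0.95$-expands into $S^c$, with $|T_1|\le120(k+1)/d$. As $|T_1|$ is an integer, $|T_1|\le\theta k$. Put $K=K_0\setminus(\partial^+T\cup T_1)$. Then $|K^c|\le(1+8\theta)k$ and $|S|\le3(k+1)$. With $q=|S|-|K^c|$ and $p=k+1+\iota$,
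\begin{equation}\label{excess}
q-p\ge\lfloor\eps k\rfloor+1-9\theta k\ge\eps(k+1)/3.
\end{equation}

We now modify the data in four steps.
\begin{enumerate}
\item Replace $x$ by $x_{T^c}$, and set its coordinates in $S_2$ equal to $\lambda$.
\item If $|\Im z|\le2\omega_2$, put $\beta=1$ and replace $x,z,\lambda$ by their real parts. Otherwise put $\beta=2$.
\item Divide $x$ and $\lambda$ by a coordinate of $x$ of least modulus in $S_1$. This modulus is at least $1$.
\item Round $z$, $\lambda$ and the other $k$ coordinates in $S_1$ towards zero, so that their real and imaginary parts become multiples of $\eta_\beta N^{-P-2}$.
\end{enumerate}
The new data satisfy $\|x\|_\infty\le N^P$ and
$$\|(M-z)^Kx\|_2\le C\eta_\beta N^{-2}\sqrt n\le\eta_\beta\sqrt n/N.$$
The coordinates in $S_1$ have modulus at least $1/2$, and $|\Im z|\ge\omega_2$ if $\beta=2$. So $M$ belongs to the event $\mathcal B$ with $x^0=x_S$, $\eta=\eta_\beta$ and $\omega=\omega_\beta$.

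Fix $k$, $\beta$ and $\iota$. There are at most $N^{10(k+1)}$ choices of $K$, $S_1$, $S_2$ and the index used in the third step. There are at most $(N^{2P+3}/\eta_\beta)^{\beta p}$ choices of the $p$ rounded parameters. The total number of events is therefore $e^{o(n)}$. We have $p\le2(k+1)$ and $q\le3(k+1)$. By Proposition~\ref{pinned} and \eqref{excess}, the union of these events has probability at most
$$\big(N^{4P+82}\,\omega_\beta^{-3}\,\eta_\beta^{\eps/3}\big)^{\beta(k+1)}+e^{-cn}\le N^{-20(k+1)}+e^{-cn}\le2n^{-20}.$$
Sum over $k$, $\beta$ and $\iota$, and add the probabilities of the complements of $\G_0$ and $\G_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{levels}]
Let $S$ be the set in question, and suppose that $|S|>(1+\eps)|K^c|+1$. Let $k\le n/\ln^3d$ be the largest integer with $|S|>(1+\eps)k+1$. Then $k\ge|K^c|$ and $k+1\ge|S|/\ln^3d$. The left side of \eqref{mainineq} is at least $a\sqrt{n/(2d)}$, and the right side is at most $2N^C\rho a\sqrt n$. Therefore
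$$|S|\le\frac{dn\ln^3d}N\le dn\,(3\sqrt d\rho)^{1/C}\ln^3d\le d^2\rho^{1/C}n.$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{eig}]
Let $d\le n/2$. With probability at least $1-n^{-100}$, the restriction of $M$ to the invariant subspace $\one^\perp$ has norm at most $C\sqrt d$; see \cite{TY} and \cite[Section~2.2]{LLTTY}. On this event, every eigenvector not parallel to $\one$ lies in $\one^\perp$, and its eigenvalue satisfies $|z|\le\sqrt d\ln d$. Apply Theorem~\ref{main} with $\eps=1/2$ and $k=0$, first with $S=\{i\}$ and $\lambda=0$, then with $S=\{i,j\}$ and $\lambda=x_j$. For $d>n/2$, use the $(n-d)$-regular matrix $\one\one^T-M$, which equals $-M$ on $\one^\perp$.
\end{proof}

\end{document}
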